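\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\bg}{\bar{\mathfrak{g}}}
\newcommand{\bu}{\bar{\mathfrak{u}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\End}{End}
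\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\title[Unipotent radicals of PPV-groups in arbitrary order]{The unipotent radical of the differential Galois group for a parameterized linear differential equation of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arreche showed that the unipotent radical of the parameterized Galois group of $\delta_x^2Y=qY$ is unchanged when one keeps only the parametric derivations for which the reductive quotient is constant. We extend this theorem to equations of any order $n$, with any number of parameters and no hypothesis on the group. Each isotypic part of the radical is defined by its own isomonodromic derivations, after a bounded number of prolongations. The logarithm of the radical is a finite sum of images of fields of constants under differential operators of order at most $n-2$. Conversely, every unipotent group whose Lie algebra is such a sum is a quotient of the radical for some equation. We deduce an exact formula for the differential type. We also show that the differential transcendence degree of the solutions is determined by the ordinary Galois group of the prolongation of order $\max(1,n-2)$. The bounds are attained for every $n\geq2$.
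\end{abstract}

\maketitle

\section{Introduction}

We study the linear differential system
\begin{equation}\label{system}
\delta_xY=QY,\qquad Q\in\mathfrak{gl}_n(K),\quad n\geq 2,
\end{equation}
over $K:=F(x)$. Here $F$ is a field of characteristic zero, differentially closed for a set $\Pi=\{\partial_1,\dots,\partial_m\}$ of commuting derivations, $\delta_x=d/dx$, and $\partial_jx=0$. The parameterized Picard-Vessiot (PPV) group $G\subseteq\GL_n(F)$ of \eqref{system}, introduced in \cite{CS}, is a linear differential algebraic group in the sense of \cite{Ca}. It encodes the differential equations in the parameters that the solutions satisfy. Its Zariski closure $\bar G$ is the ordinary Picard-Vessiot (PV) group. The quotient of $G$ by its unipotent radical $R_u(G)$ is computed in \cite{MOS2}, and our subject is $R_u(G)$ itself.

Our starting point is a theorem of Arreche \cite[Thm.~3.2]{Ar} on the equation $\delta_x^2Y=qY$. Let $\cL$ be the space of derivations in $\cD:=F\cdot\Pi$ for which $G/R_u(G)$ is constant. The theorem says that $R_u(G)$ does not change when $\Pi$ is replaced by a commuting basis of $\cL$, and that the new reductive quotient is constant. Arreche expected the method to extend to higher order. Three obstacles appear as soon as $n=3$. Different parts of the radical call for different spaces of derivations. Commutators can make a part infinite-dimensional over its own field of constants. Finally, when a composition factor is repeated, the discarded derivations can reappear in the defining equations.

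Theorem~\ref{main} accounts for all three. To each composition factor $S$ of $\Lie\bar G$ we attach the space $\cL_S\subseteq\cD$ of derivations for which $S$ is isomonodromic. We prove that the $S$-part of $R_u(G)$ is obtained by using only $\cL_S$, provided that \eqref{system} is first prolonged $\mu_S-1$ times, where $\mu_S$ counts the layers of $\Lie\bar G$ in which $S$ occurs. In the nontrivial case of Arreche's theorem, $\mu_S=1$. We also solve the defining equations of the radical:
\begin{equation}\label{shape}
\log R_u(G)=\bP_1(F^{\cL_1})+\dots+\bP_p(F^{\cL_p}).
\end{equation}
The $\cL_i$ are intersections of spaces $\cL_S$ along chains of ideals of $\Lie\bar G$, the $F^{\cL_i}$ are their fields of constants, and the $\bP_i$ are matrices of linear differential operators of order at most $n-2$. Theorem~\ref{converse} shows that having a Lie algebra of the form \eqref{shape} characterizes the quotients of unipotent radicals of PPV-groups over $K$.

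Two consequences concern differential transcendence (Corollary~\ref{type}). The differential type of $G$ is given by an exact formula in terms of $\Lie\bar G$ and the $\cL_S$. The number of differentially independent entries of a fundamental matrix is determined by the PV-group of the prolongation of order $\max(1,n-2)$, whatever the degrees of the entries of $Q$. No such bound exists for $G$ itself, whose defining equations have unbounded order already for $n=2$ \cite[\S3.3]{HMO}. In \S\ref{examples} we give explicit equations that attain our bounds.

For second-order equations, algorithms computing $G$ are given in \cite{Dr1,Ar,Ar2}. Beyond order two, the closest work treats the following cases: constant reductive quotient, where $G$ has differential type at most zero \cite{MOS1}; reductive groups, where the orders of representations are also bounded \cite{MOS2}; and, for a single parameter, products of two completely reducible operators \cite{HMO} and equations of order three \cite{MO}. The separation into constant and purely non-constant parts in \cite{HMO} is a precursor of our isotypic decomposition. Those papers aim at algorithms. Our results are structural, and we do not give a procedure for finding the $\bP_i$.

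\section{Preliminaries}

\subsection{Subgroups of $F^r$}\label{linear}

\emph{Closed} means Kolchin-closed, and $\cl(W)$ is the closure of $W$. An \emph{operator} is a matrix with entries in $F[\Pi]$. For a subgroup $W\subseteq F^r$, let $\Ann(W)\subseteq F[\Pi]^r$ be the left module of homogeneous linear differential polynomials that vanish on $W$. Its zero set is $\cl(W)$, and the image of a closed subgroup under an operator is closed \cite[Props.~7 and~11]{Ca}. Thus closure commutes with such images and with finite sums. By the differential Nullstellensatz, each submodule of $F[\Pi]^r$ is the annihilator of its zero set.

For $z\in F$, define $dz\in\cD^*$ by $dz(\partial)=\partial z$. The derivations killing a given subset of $F$ form a \emph{Lie subspace} $\cL\subseteq\cD$, that is, an $F$-subspace closed under the bracket. We call $z_1,\dots,z_d\in F$ \emph{first integrals} of $\cL$ if their differentials form a basis of $\cL^\perp\subseteq\cD^*$. Every Lie subspace has first integrals, because it has a commuting basis that extends to one of $\cD$ \cite[Ch.~0, Props.~6 and~7]{Ko} and $F$ is $\Pi$-closed. Complete $dz_1,\dots,dz_d$ to a basis of $\cD^*$ consisting of differentials. The dual basis $\partial'_1,\dots,\partial'_m$ commutes, and $\Pi':=\{\partial'_{d+1},\dots,\partial'_m\}$ is a basis of $\cL$.

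The \emph{transversal order} of a linear differential polynomial, relative to $\cL$, is its order in $\partial'_1,\dots,\partial'_d$. The polynomials of transversal order $\leq s$ form the left $F[\Pi']$-module generated by those of order $\leq s$. So the notion depends only on $\cL$, and it is preserved by $F$-linear substitutions. When $\cL$ and $s$ are fixed, we write $W^\sharp$ for the zero set of the elements of $\Ann(W)$ of transversal order $\leq s$.

Suppose that an $F$-multilinear map sends $W_1\times\dots\times W_k$ into $W$. The same then holds when all these groups are replaced by their closures, or all by their hulls $(\cdot)^\sharp$. This is seen by enlarging one argument at a time.

The \emph{characteristic variety} $\Ch(W)\subseteq\cD^*$ is the support of the graded module associated with $F[\Pi]^r/\Ann(W)$. Let $\omega_W(s)$ be the dimension of the part of this quotient of order $\leq s$. For large $s$ it is a polynomial of degree $\dim\Ch(W)$. In a short exact sequence of modules, the characteristic variety of the middle term is the union of the other two \cite[App.~D]{HTT}. Hence $\Ch$ is monotone in $W$ and takes finite sums to unions. The module of $\bP(F^\cL)$ embeds in $F[\Pi]/F[\Pi]\cL$, whose graded module is the integral domain $F[\cL^\perp]$. Therefore
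\begin{equation}\label{char}
\Ch\Bigl(\sum_i\bP_i(F^{\cL_i})\Bigr)=\bigcup_{i:\ \bP_i(F^{\cL_i})\neq0}\cL_i^\perp .
\end{equation}

\subsection{Parameterized Picard-Vessiot theory and prolongations}

Put $\Delta:=\{\delta_x\}\cup\Pi$. Let $M=K\langle Z\rangle_\Delta$ be a PPV-extension for \eqref{system}, so that $Z$ is a fundamental matrix and $M^{\delta_x}=F$. We embed $G=\Gal_\Delta(M/K)$ in $\GL_n(F)$ by $\sigma\mapsto Z^{-1}\sigma(Z)$, and we use the Galois correspondence of \cite[Thm.~3.5]{CS}. The Lie algebra $\fg$ of $G$ is the zero set of the linear parts at $1$ of the differential polynomials vanishing on $G$. We set
\[\bg:=\Lie\bar G,\qquad \bu:=\Lie R_u(\bar G),\qquad \fu:=\fg\cap\bu.\]

Let $F_s:=F[\tau_1,\dots,\tau_m]/(\tau)^{s+1}$. The Taylor map $T_s(a):=\sum_{|\alpha|\leq s}\partial^\alpha(a)\tau^\alpha/\alpha!$ is a ring homomorphism, which we also apply to matrices. The \emph{prolongation of order $s$} of \eqref{system} is $\delta_xY=T_s(Q)Y$, and it has the fundamental matrix $T_s(Z)$. For a Lie subspace $\cL$, we denote by
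\[G_{\cL,s}\subseteq\GL_n(F_s)\]
its PPV-group when only $\Pi'$ is used as the set of parametric derivations. In particular $G_s:=G_{0,s}$ is its PV-group, and $G_0=\bar G$. The next lemma collects standard facts.

\begin{lem}\label{standard}
\begin{enumerate}
\item[(i)] $T_s(G)$ is dense in $G_{\cL,s}$ for the $\Pi'$-Kolchin topology.
\item[(ii)] $\Lie G_s$ is the $F$-span of $T_s(\fg)$.
\item[(iii)] $R_u(G)=\exp\fu$.
\item[(iv)] The hull $\fg^\sharp$ relative to $(\cL,s)$ depends only on $G_{\cL,s}$. It contains every nilpotent $v$ such that $T_s(\exp v)\in G_{\cL,s}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $T'_r$ be the Taylor map for $\Pi'$. The entries of $T'_rT_s(Z)$ generate a PV-extension of $K$, on which $G$ acts with fixed field $K$. So $T'_rT_s(G)$ is Zariski-dense in the PV-group of this extension, which contains $T'_r(G_{\cL,s})$.

(ii) By definition, $v\in\fg$ if and only if $T_s(v)\in\Lie G_s$ for all $s$. An element of $\Ann(\fg)$ of order $\leq s$ is the linear part of an equation of $G$. It therefore vanishes on $\Lie G_{s'}$ for some $s'\geq s$, and $\Lie G_{s'}$ maps onto $\Lie G_s$.

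(iii) We have $R_u(G)=G\cap R_u(\bar G)$. For nilpotent $v$, the element $T_s(\exp v)=\exp T_s(v)$ lies in $G_s$ if and only if $T_s(v)\in\Lie G_s$.

(iv) A matrix $v$ lies in $\fg^\sharp$ if and only if $T'_rT_s(v)\in F\cdot T'_rT_s(\fg)$ for all $r$. The map $T'_rT_s$ is $T_{r+s}$ followed by an $F$-linear map. By (i) and (ii), this span is thus the Lie algebra of the Zariski closure of $T'_r(G_{\cL,s})$. Both claims follow.
\end{proof}

\section{Main result}

\subsection{Isomonodromic derivations}

Choose a $G$-stable filtration $0=V_0\subsetneq\dots\subsetneq V_\ell=F^n$ with semisimple quotients, so that $\ell\leq n$. For a scalar equation, this amounts to factoring its operator into $\ell$ completely reducible operators. Put
\[\bg^{(k)}:=\{v\in\bg\mid vV_j\subseteq V_{j-k}\text{ for all }j\},\]
where $V_j=0$ for $j<0$. Then $\bg^{(0)}=\bg$, $\bg^{(1)}=\bu$ and $\bg^{(\ell)}=0$. The \emph{layers} $\bg^{(k)}/\bg^{(k+1)}$ are semisimple under the adjoint action of $\bar G^\circ$.

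Let $\Sigma$ be the set of isomorphism classes of composition factors of the $\bar G^\circ$-module $\bg$. For $S\in\Sigma$, let $\mu_S\leq\ell$ be the number of layers in which $S$ occurs, and put
\[\cL_S:=\{\partial\in\cD\mid \partial(\tr_S g)=0\text{ for all }g\in G^\circ\}.\]
Call an ideal $I$ of $\bg$ \emph{local} if it has exactly one maximal $\bg$-submodule, and let $S(I)\in\Sigma$ be its simple quotient. We define a finite set of Lie subspaces by
\[\Lambda:=\{\cL_{S(I_0)}\cap\dots\cap\cL_{S(I_k)}\mid k\geq0,\ I_0\supseteq\dots\supseteq I_k\text{ local ideals of }\bg\}.\]
Finally, for any Lie subspace $\cL$, let $\fg[\cL]$ be the sum of all subgroups of $\fg$ of the form $\bP(F^\cL)$, where $\bP$ is an operator. Informally, this is the part of $\fg$ swept out by arbitrary functions of the first integrals of $\cL$.

\begin{rem}\label{isomonodromy}
The space $\cL_S$ can be found without knowing $G$. Let $(\tilde S,\rho)$ be a simple $\bar G$-module containing $S$, and let $\delta_xY=\tilde QY$ be the corresponding system, with fundamental matrix $\tilde Z$. Then
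\[\cL_S=\{\partial\in\cD\mid \partial\tilde Q=\delta_xB+[B,\tilde Q]\text{ for some matrix $B$ over }K\}.\]
Indeed, considering eigenvalues of powers shows that $\partial\in\cL_S$ if and only if $\partial$ kills $\tr\rho(G)$. In that case, since the trace form is nondegenerate, $\rho(g)\mapsto\partial\rho(g)$ extends to an $F$-linear derivation of $\End(\tilde S)$, which is inner. So $\partial\in\cL_S$ if and only if $\partial\rho=[b,\rho]$ for a matrix $b$ over $F$. This says that $B=(\partial\tilde Z+\tilde Zb)\tilde Z^{-1}$ is $G$-invariant, and these $B$ are all the solutions over $M$ of the displayed equation. For an equation $\delta_xY=uY$ of rank one the condition is $\partial u\in\delta_xK$, as in \cite[Rem.~3.1]{Ar}.
\end{rem}

\subsection{Structure of the unipotent radical}

\begin{thm}[Main result]\label{main}
Let $G$ be the PPV-group of any system \eqref{system}.
\begin{enumerate}
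\item[(a)] The $F$-span of $\Ad(G^\circ)$ in $\End(\bg)$ contains orthogonal idempotents $\varepsilon_S$ $(S\in\Sigma)$, inducing the isotypic projections on every layer, such that $\fu=\bigoplus_S\varepsilon_S\fu$ and
\[\varepsilon_S\fu=\{v\in\varepsilon_S\bu\mid T_s(\exp v)\in G_{\cL_S,s}\}\qquad\text{for }s=\mu_S-1.\]
In a suitable basis of $S$, the identity component of $G_{\cL_S,s}$ acts by matrices over $F^{\cL_S}$.
\item[(b)] There are finitely many $\cL_i\in\Lambda$, not necessarily distinct, and operators $\bP_i$ of order at most $\ell-2$ such that
\[\log R_u(G)=\fu=\sum_i\bP_i(F^{\cL_i}).\]
\item[(c)] The Lie algebra $\fg$ is a sum of the same form, with operators of order at most $\min(\ell-1,n-2)$, in which every member of $\Lambda$ contributes a nonzero summand.
\item[(d)] For every Lie subspace $\cL$, the group $\fg[\cL]$ depends only on the subgroup $G_{\cL,s}\subseteq\GL_n(F_s)$, where $s=\max(1,n-2)$.
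\end{enumerate}
\end{thm}

\begin{proof}
We regard $\fg$ as a module over the closure of the ring $\Q[\Ad G^\circ]$, whose structure is given by Lemma~\ref{rings}. Part (a) is Lemma~\ref{parta}. Parts (b) and (c) follow from Lemmas~\ref{paths} and~\ref{finitepaths}, and part (d) is Lemma~\ref{partd}.
\end{proof}

\begin{cor}\label{type}
Suppose that $G$ is infinite.
\begin{enumerate}
\item[(i)] $\Ch(\fg)=\bigcup_{\cL\in\Lambda}\cL^\perp$, and the differential type of $G$ is $\max_{\cL\in\Lambda}(m-\dim\cL)$. In particular, $M$ contains an element that is $\Pi$-transcendental over $K$ if and only if $0\in\Lambda$.
\item[(ii)] The $\Pi$-transcendence degree of $M$ over $K$ depends only on the algebraic group $G_s\subseteq\GL_n(F_s)$, where $s=\max(1,n-2)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma~\ref{standard}, $\operatorname{tr.deg}_KK(T_rZ)=\dim G_r=\omega_\fg(r)$. For large $r$ this is a polynomial. The differential type is its degree, and the $\Pi$-transcendence degree is $m!$ times its coefficient of $r^m$. Thus (i) follows from Theorem~\ref{main}(c) and \eqref{char}. Moreover, $\fg=\fg[0]+W$ with $\dim\Ch(W)<m$, and $\omega_{\fg[0]}\leq\omega_\fg\leq\omega_{\fg[0]}+\omega_W$. So (ii) follows from Theorem~\ref{main}(d) with $\cL=0$.
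\end{proof}

\begin{rem}
In the setting of \cite[Thm.~3.2]{Ar}, $G$ consists of matrices $\left(\begin{smallmatrix}a&b\\0&a^{-1}\end{smallmatrix}\right)$, and $S=\bu$ is the character $a^2$. The space $\cL_S$ is Arreche's $\cL$. If $G/R_u(G)$ is finite, then $\cL=\cD$ and there is nothing to prove. Otherwise $\mu_S=1$, and part (a) is his theorem. Our proof of (a) works over any $\Delta$-field $K$ with $K^{\delta_x}=F$.
\end{rem}

We now prove the lemmas. The first is a functional calculus, which describes the closure of a set of polynomial expressions.

\begin{lem}\label{calculus}
\begin{enumerate}
\item[(i)] Let $\cL$ be the annihilator in $\cD$ of $z_1,\dots,z_h\in F$. Let $\Psi\colon F[[\zeta_1,\dots,\zeta_h]]\to F^r$ be $F$-linear and zero on $(\zeta)^{s+1}$. Then
\[\cl\{\Psi(f(z+\zeta))\mid f\in\Q[X_1,\dots,X_h]\}=\sum_\beta\bP_\beta(F^\cL)\]
for finitely many operators $\bP_\beta$ of order $\leq s$. Their coefficients depend $F$-linearly on $\Psi$, and $\bP_0(1)=\Psi(1)$. If the $dz_j$ are independent, the only operator is $\bP_0=\sum_\alpha\Psi(\zeta^\alpha)\partial'^\alpha/\alpha!$. In particular, $\cl(\Q[z])=F^\cL$ in that case.
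\item[(ii)] The spectral projectors of a square matrix $w$ over $F$ lie in $\cl(\Q[w])$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Call $\phi\in F[[\zeta]]$ \emph{horizontal} if it is killed by all the derivations
\[\nabla_\partial:=\partial-\sum_j(\partial z_j)\frac{\partial}{\partial\zeta_j}\qquad(\partial\in\cD),\]
where the first term acts on coefficients. The series $f(z+\zeta)$ with $f\in\Q[X]$ are horizontal. Horizontality expresses the derivatives of each coefficient of $\phi$ as fixed $F$-linear combinations of other coefficients. So for each linear differential polynomial $\bp$ there is an $F$-linear form $\Psi_\bp$, zero on a power of $(\zeta)$, such that $\bp(\Psi\phi)=\Psi_\bp(\phi)$ for all horizontal $\phi$. If $\bp$ kills every $\Psi(f(z+\zeta))$, then $\Psi_\bp=0$, because the $f(z+\zeta)$ span $F[\zeta]$ over $F$. Hence the closure in question is also the closure of $\{\Psi\phi\mid\phi\text{ horizontal}\}$.

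Renumber so that $z_1,\dots,z_d$ are first integrals of $\cL$. For $c\in F^\cL$ and $j>d$, the series
\[\mathcal T(c):=\sum_{\gamma\in\mathbb N^d}\partial'^\gamma(c)\,\zeta^\gamma/\gamma!\qquad\text{and}\qquad\chi_j:=z_j+\zeta_j-\mathcal T(z_j)\]
are horizontal. On $\zeta_1=\dots=\zeta_d=0$ they restrict to $c$ and $\zeta_j$. A horizontal series has its coefficients in $F^\cL$. It is determined by its restriction, as one sees from the equations $\nabla_{\partial'_i}\phi=0$ $(i\leq d)$ by induction on the degree in $\zeta_1,\dots,\zeta_d$. Thus the horizontal series are exactly the sums $\sum_\beta\mathcal T(c_\beta)\chi^\beta$ with arbitrary $c_\beta\in F^\cL$. Take $\bP_\beta(c):=\Psi(\mathcal T(c)\chi^\beta)$ for $|\beta|\leq s$. The group $\sum_\beta\bP_\beta(F^\cL)$ is closed, and the assertions follow.

(ii) Write $w=\sum_i(\lambda_i+N_i)p_i$, with distinct eigenvalues $\lambda_i$, spectral projectors $p_i$ and nilpotent parts $N_i$. Then $f(w)=\sum_i\Psi_i(f(\lambda_i+\zeta))$, where $\Psi_i(\zeta^k)=N_i^kp_i$. If $\bp$ kills $\Q[w]$, then $\sum_i\Psi_{i,\bp}(f(\lambda_i+\zeta))=0$ for $f\in\Q[X]$, and hence for $f\in F[X]$. By the Chinese remainder theorem each $\Psi_{i,\bp}$ is zero. So $\bp(p_i)=\Psi_{i,\bp}(1)=0$.
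\end{proof}

Let $E$ be a finite-dimensional $F$-space and $A\subseteq\End(E)$ a closed subring containing $1$. Write $\cA:=F\cdot A$, let $\cJ$ be the radical of $\cA$, and put $J:=A\cap\cJ$. For a simple $\cA$-module $S$, say that an idempotent has \emph{type $S$} if it has rank one on $S$ and kills the other simple modules. The following lemma adapts Wedderburn theory to $A$.

\begin{lem}\label{rings}
\begin{enumerate}
\item[(i)] The identity is a sum of orthogonal idempotents $e_i\in A$, each having a type.
\item[(ii)] If $e,f\in A$ have the same type, then $e=y'y$ and $f=yy'$ for some $y\in fAe$ and $y'\in eAf$.
\item[(iii)] If $e\in A$ has type $S$, then $\tr_S\colon eAe\to F$ is a ring homomorphism with kernel $eJe$. Its image is $F^\cL$, where $\cL$ is the annihilator of $\tr_S(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $1$ as a sum of as many nonzero orthogonal idempotents of $A$ as possible, and let $e$ be one of them. By Lemma~\ref{calculus}(ii) and maximality, each $w\in eAe$ has a single eigenvalue on $eE$. Let $t$ be the trace on $\bigoplus_SeS$, and let $r\geq1$ be the dimension of this space. Then $r\,t(w^2)=t(w)^2$ on $eAe$. Polarizing and extending $F$-linearly gives $r\,t(ww')=t(w)t(w')$ on $\prod_S\End(eS)$. The left side is a nondegenerate form and the right side has rank one. So $r=1$, which proves (i).

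If $e$ has type $S$, then $\tr_S$ gives the action of $eAe$ on the line $eS$. It is therefore a homomorphism with kernel $eJe$. Its image $k_e$ is a closed subring of $F$. It contains first integrals of its annihilator $\cL_e$, so $k_e=F^{\cL_e}$ by Lemma~\ref{calculus}(i). Since $k_e$ is a field and $eJe$ is nilpotent, $eAe$ is a local ring.

As $A$ spans $\cA$, there are $y\in fAe$ and $y''\in eAf$ that are nonzero on $S$. Then $y''y$ is a unit of $eAe$. With $y':=(y''y)^{-1}y''$ we get $y'y=e$. The element $yy'$ is a nonzero idempotent of the local ring $fAf$, so it equals $f$. This proves (ii) and shows that $k_e=k_f$. Finally, $\tr_S(a)=\sum_i\tr_S(e_iae_i)$ gives $\tr_S(A)=k_e$.
\end{proof}

The next lemma extends \cite[Lem.~3.5]{Ar}, which builds on \cite{Si} and \cite[Lem.~3.6(2)]{HS}. The use of an Euler operator is borrowed from the usual proof of Kashiwara's lemma \cite[\S1.6]{HTT}.

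\begin{lem}\label{euler}
Let $E=E_0\supseteq\dots\supseteq E_\mu=0$ be a filtration, and let $z_1,\dots,z_d$ be first integrals of $\cL$. Suppose that $w_j\in\End(E)$ satisfies $(w_j-z_j)E_k\subseteq E_{k+1}$ for all $j$ and $k$. If a subgroup $W\subseteq E$ is stable under every $w_j$, then $\Ann(W)$ is generated by elements of transversal order at most $\mu-1$.
\end{lem}

\begin{proof}
Choose linear coordinates on $E$, each with a \emph{level} in $\{0,\dots,\mu-1\}$, such that $E_k$ is cut out by the coordinates of level $<k$. Put $N_j:=w_j-z_j$. If $Y$ has level $k$, then $Y\circ N_j$ is an $F$-combination of coordinates of level $<k$. Give $\partial'^\alpha Y$ the \emph{weight} $k+\alpha_1+\dots+\alpha_d$, and let $\cW_b$ be the $F$-span of the monomials of weight $\leq b$.

The $F$-linear maps $D_j(\bp):=\bp\circ w_j-z_j\bp$ preserve $I:=\Ann(W)$. We have
\[D_j(\partial'^\alpha Y)=\alpha_j\partial'^{\alpha-1_j}Y+\partial'^\alpha(Y\circ N_j),\]
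where $1_j$ is the $j$th unit vector. So $D_j\cW_b\subseteq\cW_{b-1}$, and the additive map $\mathcal E:=\sum_{j\leq d}\partial'_jD_j$ preserves $I$ and each $\cW_b$. Let $\partial'^\alpha Y$ have weight $b$ and level $k$, and let $c\in F$. Then
\[\mathcal E(c\,\partial'^\alpha Y)\equiv(b-k)\,c\,\partial'^\alpha Y\]
modulo $\cW_{b-1}$ and terms of weight $b$ and level $<k$. Hence $\prod_{k=0}^{\mu-1}(\mathcal E-b+k)$ maps $\cW_b$ into $\cW_{b-1}$. For $b\geq\mu$, this polynomial in $\mathcal E$ has a nonzero integer constant term. Therefore
\[I\cap\cW_b\subseteq\mathcal E(I\cap\cW_b)+(I\cap\cW_{b-1})\subseteq F[\Pi]\cdot(I\cap\cW_{b-1}).\]
By induction, $I\cap\cW_{\mu-1}$ generates $I$.
\end{proof}

From now on we take
\[A:=\cl(\Q[\Ad G^\circ])\subseteq\End(\bg).\]
Both $\fg$ and $\fu$ are $A$-modules. The $\cA$-submodules of $\bg$ are its ideals, and the simple $\cA$-modules are the $S\in\Sigma$. The annihilator of $\tr_S(A)$ is $\cL_S$, and $\cJ\bg^{(k)}\subseteq\bg^{(k+1)}$.

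Fix idempotents $e_i$ as in Lemma~\ref{rings}, and single out one of them, $e_S$, of each type. For $e_i$ of type $S$, choose $y_i\in e_iAe_S$ and $y'_i\in e_SAe_i$ with $y'_iy_i=e_S$ and $y_iy'_i=e_i$, taking $y_i=y'_i=e_S$ if $e_i=e_S$. Choose first integrals $z_{S,j}$ of $\cL_S$, and elements $w_{S,j}\in e_SAe_S$ with $\tr_Sw_{S,j}=z_{S,j}$. Then
\[N_{S,j}:=w_{S,j}-z_{S,j}e_S\in e_S\cJ e_S.\]

\begin{lem}\label{parta}
Theorem~\ref{main}(a) holds when $\varepsilon_S$ is the sum of the $e_i$ of type $S$.
\end{lem}

\begin{proof}
Since $\varepsilon_S\in A$, we have $\fu=\bigoplus_S\varepsilon_S\fu$. The filtration of $E:=\varepsilon_S\bg$ by the $\varepsilon_S\bg^{(k)}$ has $\mu_S$ nonzero quotients. Lemma~\ref{euler} applies to the closed group $\varepsilon_S\fg$ and the elements $w_j:=\sum_iy_iw_{S,j}y'_i$, where $e_i$ runs over the idempotents of type $S$. So $\varepsilon_S\fg$ is defined in $E$ by polynomials $\bp$ of transversal order at most $s=\mu_S-1$.

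Let $v\in\varepsilon_S\bu$ satisfy $T_s(\exp v)\in G_{\cL_S,s}$. Then $v\in\fg^\sharp$ by Lemma~\ref{standard}(iv). Each $\bp\circ\varepsilon_S$ vanishes on $\fg$, hence at $v$. Thus $v\in\varepsilon_S\fg\cap\bu=\varepsilon_S\fu$. The opposite inclusion is clear.

If $u$ spans $e_SS$, the $y_iu$ form a basis of $S$. In this basis $a\in A$ has the entries $\tr_S(y'_iay_j)\in F^{\cL_S}$. The last assertion now follows from Lemma~\ref{standard}(i).
\end{proof}

The hypothesis $K=F(x)$ enters Theorem~\ref{main} only through the next lemma. It is an infinitesimal counterpart of the density theorems of \cite{MS,Dr2}. We give an algebraic proof.

\begin{lem}\label{fingen}
There are $v_1,\dots,v_r\in\fg$ such that $\fg=\sum_\nu Av_\nu$ and $A$ is the closure of the ring generated by $1$ and the $\ad v_\nu$.
\end{lem}

\begin{proof}
Put $\fn_s:=\Lie R_u(G_s)$ and $\fn_s^{\rm ab}:=\fn_s/[\fn_s,\fn_s]$. We first bound $\dim\fn_s^{\rm ab}$ independently of $s$. The kernel of $G_s\to\bar G$ is unipotent, so a Levi subgroup of $G_s$ is isomorphic to $R:=\bar G/R_u(\bar G)$. Filtering $\mathfrak{gl}_n(F_s)$ by powers of $(\tau)$ shows that each simple constituent $X$ of the $R$-module $\fn_s^{\rm ab}$ is one of the finitely many composition factors of $\mathfrak{gl}_n(F)$. An $R$-map $\varphi\colon\fn_s^{\rm ab}\to X$ defines a cocycle $ug\mapsto\varphi(\log u)$, for $u\in R_u(G_s)$ and $g\in R$. Coboundaries vanish on $R_u(G_s)$. So the multiplicity of $X$ is at most $\dim\operatorname{Ext}^1_{G_s}(F,X)$.

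Let $q\in F[x]$ be a common denominator of $Q$. Every prolongation is a connection on the same curve $\operatorname{Spec}F[x,1/q]$. The representations of $G_s$ therefore form a full subcategory, closed under subquotients, of the connections on this curve \cite[Ch.~2]{Ka}. Hence $\operatorname{Ext}^1_{G_s}(F,X)$ embeds in $\mathcal X/\delta_x\mathcal X$, where $\mathcal X$ is the connection attached to $X$. This de Rham cohomology space does not depend on $s$, and it is finite-dimensional \cite[II.6]{De}. The bound follows.

The surjections $\fn_s^{\rm ab}\to\fn_{s_0}^{\rm ab}$ are thus bijective for some $s_0$ and all $s\geq s_0$. So the kernel of $\Lie G_s\to\Lie G_{s_0}$ lies in $[\fn_s,\fn_s]$. Choose $v_\nu\in\fg$ such that the $T_{s_0}(v_\nu)$ span $\Lie G_{s_0}$, and let $\mathfrak a$ be the Lie algebra generated over $F$ by the $T_s(v_\nu)$. Then $\mathfrak a+[\fn_s,\fn_s]=\Lie G_s$. The subalgebra $\mathfrak a\cap\fn_s$ maps onto $\fn_s^{\rm ab}$, so it equals the nilpotent algebra $\fn_s$. Hence $\mathfrak a=\Lie G_s$. This holds for all $s\geq s_0$, so the Lie ring generated by the $v_\nu$ is dense in $\fg$.

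By Lemma~\ref{standard}(ii), the Zariski closure of $T_s(\Ad G^\circ)$ has Lie algebra $F\cdot T_s(\ad\fg)$. A connected algebraic group of matrices and its Lie algebra generate the same associative $F$-algebra with identity. So $A$ satisfies the same linear differential equations as the ring generated by $1$ and $\ad\fg$. This gives the assertion on $A$. Finally, $\sum_\nu Av_\nu$ is closed and contains the Lie ring generated by the $v_\nu$.
\end{proof}

Let $\cO_S$ be the $\Q$-span of the ordered monomials $w_S^\alpha:=w_{S,1}^{\alpha_1}w_{S,2}^{\alpha_2}\cdots$, with $w_S^0:=e_S$. Define $N_S^\alpha$ in the same way. Given $S_0,\dots,S_k\in\Sigma$, a tuple $a=(a_1,\dots,a_{k+1})$ in $\cA$ and $v\in\bg$, let $W(a,v)$ be the closure of the group generated by
\[a_{k+1}\,\cO_{S_k}\,a_k\cdots\cO_{S_1}\,a_1\,\cO_{S_0}\,v.\]
If all $a_j\in A$ and $v\in\fg$, then $W(a,v)\subseteq\fg$, and we call it a \emph{path group}.

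\begin{lem}\label{paths}
Put $\cL:=\cL_{S_0}\cap\dots\cap\cL_{S_k}$.
\begin{enumerate}
\item[(i)] $W(a,v)=\sum_\beta\bP^{a,v}_\beta(F^\cL)$, a finite sum. The coefficients of the operators are $F$-multilinear in $(a,v)$, and $\bP_0^{a,v}(1)=a_{k+1}e_{S_k}a_k\cdots a_1e_{S_0}v$.
\item[(ii)] These operators have order at most $\min(\ell-1,n-2)$. They have order at most $\ell-2$ if $v\in\bu$ or some $a_j\in\cJ$.
\item[(iii)] $\Lambda$ is the set of spaces $\cL$ that arise from nonzero path groups.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply Lemma~\ref{calculus}(i) to the concatenation of the tuples $z_{S_0},\dots,z_{S_k}$, with
\[\Psi(\zeta_0^{\alpha_0}\cdots\zeta_k^{\alpha_k}):=a_{k+1}N_{S_k}^{\alpha_k}a_k\cdots a_1N_{S_0}^{\alpha_0}v.\]

(ii) Each factor from $\cJ$ moves $\bg^{(i)}$ into $\bg^{(i+1)}$, and $\bg^{(\ell)}=0$. This gives the bounds $\ell-1$ and $\ell-2$. It remains to prove the bound $n-2$ when $\ell=n$. Then $\bar G$ is triangular, so $\bg/\bu$ is a trivial module. A factor $N_{S,j}$ exists only for nontrivial $S$, and for such $S$ we have $e_S\bg\subseteq\bu$. Thus $\Psi$ maps monomials of degree $b\geq1$ into $\bg^{(b+1)}$, which is zero for $b\geq n-1$.

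(iii) Since $\cA e_S/\cJ e_S\simeq S$, the local ideals with quotient $S$ are the $\cA u$ with $0\neq u\in e_S\bg$. So there is a descending chain of local ideals with quotients $S_0,\dots,S_k$ if and only if $e_{S_k}\cA e_{S_{k-1}}\cdots\cA e_{S_0}\bg\neq0$. As $A$ spans $\cA$ and $\fg$ spans $\bg$, this holds if and only if some path group for $S_0,\dots,S_k$ is nonzero.
\end{proof}

\begin{lem}\label{finitepaths}
The Lie algebra $\fg$ is a finite sum of path groups. The ideal $\fu$ is a finite sum of path groups $W(a,v)$, each having $v\in\fu$ or some $a_j\in J$.
\end{lem}

\begin{proof}
Let $\cO:=\sum y_i\cO_Sy'_j$, summed over $S$ and over the pairs $e_i,e_j$ of type $S$. We have $e_iAe_j\subseteq J$ if the types differ, and $e_iAe_j=y_i(e_SAe_S)y'_j$ if both types are $S$. Hence $A/J$ is a product of matrix rings over the fields $F^{\cL_S}$. By Lemma~\ref{calculus}(i),
\[\cl(\cO_S)=\Bigl\{\sum_\alpha\partial'^\alpha(c)N_S^\alpha/\alpha!\ \Bigm|\ c\in F^{\cL_S}\Bigr\},\]
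and $\tr_S$ maps this group bijectively onto $F^{\cL_S}$. It follows that $A=\cl(\cO)\oplus J$ as additive groups.

Let $X\subseteq J$ be the finite set consisting of the commutators $[w_{S,i},w_{S,j}]$ and the $J$-components of the elements $\ad v_\nu$ from Lemma~\ref{fingen}. The ring $A^0$ generated by $\cO$ and $X$ is dense in $A$. Let $I\subseteq J$ be the ideal of $A^0$ generated by $X$. Monomials can be reordered modulo $I$, so $\cO\cO\subseteq\cO+I$, and therefore $A^0=\cO+I$. Consequently $I^k\subseteq(\cO X)^k\cO+I^{k+1}$, where products denote additive spans. Since $I^\ell=0$,
\[I=\sum_{1\leq k<\ell}(\cO X)^k\cO.\]
Taking closures gives $A=\cl(\cO)+\cl(I)$, and hence $J=\cl(I)$.

Thus, for $v\in\fg$, the group $Av$ is a finite sum of path groups, and $Jv$ is a finite sum of path groups with some $a_j\in J$. The first assertion follows from $\fg=\sum Av_\nu$. For the second, note that $J\fg=\sum Jv_\nu\subseteq\fu$. The quotient $\fu/J\fg$ is a submodule of a finitely generated module over the semisimple ring $A/J$. So $\fu=\sum Jv_\nu+\sum Au_\nu$ for finitely many $u_\nu\in\fu$.
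\end{proof}

\begin{lem}\label{partd}
Let $s=\max(1,n-2)$. Let $H$, with Lie algebra $\fh$, be the PPV-group of another system of size $n$. If $H_{\cL,s}=G_{\cL,s}$, then $\fh[\cL]=\fg[\cL]$.
\end{lem}

\begin{proof}
By symmetry it suffices to prove that $\fh[\cL]\subseteq\fg$. Write $\fh$ as a finite sum of path groups for $H$, and thereby as $\sum_i\bP_i(F^{\cL_i})$. Let $W$ be the sum of the terms with $\cL_i\subseteq\cL$. Suppose that $\bP(F^\cL)\subseteq\fh$ and $\bp\in\Ann(W)$. Then
\[\bp\bP(F^\cL)\subseteq\sum_{\cL_i\not\subseteq\cL}\bp\bP_i(F^{\cL_i}).\]
The space $\cL^\perp$ is not contained in the finite union of these $\cL_i^\perp$, so the left side is zero by \eqref{char}. Thus $\fh[\cL]\subseteq W$, and we must show that $W\subseteq\fg$.

All hulls below are relative to $(\cL,s)$. By Lemma~\ref{standard}, $\bar H=\bar G$ and $\fh\subseteq\fg^\sharp$. If $\bp$ is a linear differential polynomial on $\End(\bg)$ of transversal order $\leq s$, then $\bp(\Ad g)$ is a $\Pi'$-differential polynomial in $T_s(g)$ and $1/\det g$. By Lemma~\ref{standard}(i), it vanishes on $G^\circ$ if and only if it vanishes on $H^\circ$. So the closed ring $A^\sharp\subseteq\cA$, which preserves $\fg^\sharp$, contains $\cl(\Q[\Ad H^\circ])$. Since $s\geq1$, we may take $\bp=\partial\circ\tr_S$, and so $G$ and $H$ have the same spaces $\cL_S$.

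By Lemma~\ref{rings}(ii) applied to $A^\sharp$, the idempotent of type $S$ chosen for $H$ lies in $A^\sharp e_SA^\sharp$. Hence $W$ is the closure of a group generated by elements
\begin{equation}\label{word}
a_{k+1}e_{S_k}a_k\cdots a_1e_{S_0}v=\bP_0^{a,v}(1),\qquad a_j\in A^\sharp,\quad v\in\fg^\sharp,\quad\bigcap_j\cL_{S_j}\subseteq\cL.
\end{equation}
Fix such $S_0,\dots,S_k$. By Lemma~\ref{paths}, we can move the coefficients to the right and write
\[\bP_0^{a,v}(c)=\sum_{|\alpha|\leq s}\partial^\alpha\bigl(q_\alpha(a,v)\,c\bigr).\]
In each argument separately, $q_\alpha(a,v)$ is given by linear differential polynomials of order $\leq s$.

Let $\mathcal Q$ be the set of tuples of matrices $(q_\alpha)$ such that $\sum_\alpha\partial^\alpha(q_\alpha c)\in\fg$ for all $c\in F^\cL$. It is a closed $F^\cL$-subspace. By Lemma~\ref{euler} with $\mu=1$, it is defined by polynomials $\bp$ of transversal order $0$. For $a_j\in A$ and $v\in\fg$ we have $q(a,v)\in\mathcal Q$, because $\bP_0^{a,v}(F^\cL)\subseteq W(a,v)\subseteq\fg$. Each equation $\bp(q(a,v))=0$ has transversal order $\leq s$ in each argument. Enlarging one argument at a time, we find that it holds for $a_j\in A^\sharp$ and $v\in\fg^\sharp$. Taking $c=1$ shows that the elements \eqref{word} lie in $\fg$.
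\end{proof}

\subsection{A converse}

\begin{thm}\label{converse}
A unipotent linear differential algebraic group $U$ is a quotient of the unipotent radical of some PPV-group over $F(x)$ if and only if $\Lie U$ is a finite sum $\sum_i\bP_i(F^{\cL_i})$, for some operators $\bP_i$ and Lie subspaces $\cL_i$.
\end{thm}

\begin{proof}
A differential homomorphism on $R_u(G)$ is some $T_s$ followed by a homomorphism of unipotent algebraic groups. In logarithmic coordinates it is therefore an operator. So the condition is necessary, by Theorem~\ref{main}(b).

For the converse, put $k_i:=F^{\cL_i}$ for $1\leq i\leq p$. We may assume that $U\subseteq\GL_r(F)$ is unitriangular, with $r\geq2$, and that the $\bP_i$ are strictly upper triangular, of order $\leq s$. Let $X:=F_s^{\oplus p}$, and let $\iota_i$ be $T_s$ followed by the $i$th inclusion into $X$. The truncated tensor algebra $\mathcal R:=\bigoplus_{j<r}X^{\otimes j}$ over $F$ has a homomorphism $\pi$ to the $r\times r$ matrices with $\pi\iota_i=\bP_i$. Put $\fv_1:=\bigoplus_i\iota_i(k_i)$. Let $\fv_j\subseteq X^{\otimes j}$ be the closure of the group generated by the brackets of $j$ elements of $\fv_1$. Then $\fv:=\bigoplus_j\fv_j$ is a closed Lie ring, and $\pi$ maps $\exp\fv$ onto $U$. We realize $\exp\fv$ as a unipotent radical.

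Let $z_{i,1},z_{i,2},\dots$ be first integrals of $\cL_i$, and put $u_i:=i+\sum_jz_{i,j}/(x-j)$. Let $\Pi$ act on $F((x))$ coefficientwise. Define $\eta_i\in k_i[[x]]$ and $\xi\in\mathcal R[[x]]$, with constant terms $1$, by
\[\delta_x\eta_i=u_i\eta_i,\qquad\delta_x\xi=\xi\,\Omega,\qquad\Omega:=\frac1{x+1}\sum_i\iota_i(\eta_i).\]
Set $L:=K\langle\eta_1,\dots,\eta_p\rangle_\Delta$ and $M:=L\langle\xi\rangle_\Delta\subseteq F((x))$. Let $h$ be the automorphism of $\mathcal R[[x]]$ that multiplies the $i$th summand of $X$ by $T_s(\eta_i)$. Both $(\delta_xh^{-1})h$ and $h^{-1}(\Omega)$ are defined over $K$. So the linear map $c\mapsto h^{-1}(c\,\xi)$ is a fundamental matrix of a system over $K$, with PPV-extension $M$.

Each $\sigma\in\Gal_\Delta(M/L)$ sends $\xi$ to $c_\sigma\xi$, with $c_\sigma\in\mathcal R$ unipotent, while $\Gal_\Delta(L/K)$ is diagonal. Hence $\Gal_\Delta(M/L)$ is the unipotent radical. We embed it by $\sigma\mapsto c_\sigma^{-1}$ and call its Lie algebra $\mathfrak w$. By the Magnus expansion, the Taylor coefficients of $\log\xi$ lie in $\fv$. So $\log\xi$ and $\log\sigma(\xi)$ satisfy the equations of $\fv$. Since $F$ is $\Pi$-closed, the solutions of these equations over $M$ are closed under the bracket. The Campbell-Hausdorff formula now gives $\mathfrak w\subseteq\fv$.

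The degree one part of $\xi$ is $\sum_i\iota_i(\xi_i)$, where $\delta_x\xi_i=\eta_i/(x+1)$. The vectors $(\sigma\xi_i-\xi_i)_i$, for $\sigma\in\Gal_\Delta(M/L)$, form a closed group $B\subseteq\bigoplus k_i$. It is stable under the diagonal group $\Gal_\Delta(L/K)$, whose characters $\sigma\mapsto\sigma(\eta_i)/\eta_i$ are distinct and nontrivial. By Remark~\ref{isomonodromy}, the values of the $i$th character have annihilator $\cL_i$. Lemma~\ref{calculus} shows that $B=\bigoplus B_i$, where $B_i$ is a $k_i$-subspace of $k_i$.

Suppose that $B_i=0$. Then $\xi_i\in L$, and $\Gal_\Delta(L/K)$ acts on $\xi_i$ by commuting affine substitutions that are not all translations. They have a common fixed point, so $f:=(\xi_i+c)/\eta_i\in K$ for some $c\in F$. But $\delta_xf+u_if=1/(x+1)$ has no rational solution, as one sees at $x=-1$. Thus $B_i=k_i$, and $\mathfrak w$ projects onto $\fv_1$.

The degree $j$ parts of the elements of $\mathfrak w\cap\bigoplus_{i\geq j}\fv_i$ then form a closed group containing all brackets of $j$ elements of $\fv_1$. This group is $\fv_j$, and so $\mathfrak w=\fv$.
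\end{proof}

\begin{rem}
Let $m=2$. The group $F^{\partial_1}+F^{\partial_2}$ of solutions of the wave equation $\partial_1\partial_2y=0$ is a quotient of a unipotent radical. The group of solutions of the heat equation $\partial_1y=\partial_2^2y$ is not. By \eqref{char} it would contain a group $\bP(F^{\partial_2})$ with $\bP=\sum_{j\leq r}p_j\partial_1^j$ and $p_r\neq0$. But $(\partial_1-\partial_2^2)\bP$ has leading term $p_r\partial_1^{r+1}$ modulo $F[\Pi]\partial_2$.
\end{rem}

\section{Examples}\label{examples}

\subsection{Intersections are necessary}

Let $m=2$, with $t_1,t_2\in F$ and $\partial_j=\partial/\partial t_j$, and take
\[Q=\begin{pmatrix}t_1/x&1/(x-1)&0\\0&0&1/(x-1)\\0&0&-t_2/x\end{pmatrix}.\]
The functions $x^{t_1}$ and $x^{t_2}$ are algebraically independent over $K$. The simple poles at $x=1$ prevent either diagonal $2\times2$ block from splitting. So $\bar G$ is the group of upper triangular matrices with middle diagonal entry $1$. By Remark~\ref{isomonodromy}, the matrix units $E_{12}$, $E_{23}$ and $E_{13}$ give the spaces
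\[\cL_{12}=F\partial_2,\qquad\cL_{23}=F\partial_1,\qquad\cL_{13}=F(\partial_1-\partial_2).\]
The ideals $FE_{12}+FE_{13}\supset FE_{13}$ are local, so $0=\cL_{12}\cap\cL_{13}\in\Lambda$. By Corollary~\ref{type}, $M$ contains a $\Pi$-transcendental element, although every composition factor of $\bg$ is isomonodromic in some direction. This cannot happen for the second-order equations of \cite[Cor.~3.3]{Ar}.

\subsection{The bounds are attained}

Let $m=1$, with $t\in F$ and $\partial=\partial/\partial t$. Put $r:=n-1$, and let $N$ be the nilpotent matrix with $N\mathbf e_j=\mathbf e_{j+1}$ on the standard basis of $F^r$. For $I\subseteq\{1,\dots,r\}$, let $G^I$ be the PPV-group for
\[Q_I=\begin{pmatrix}(t+N)/x&b_I\\0&0\end{pmatrix},\qquad b_I:=\sum_{j\in I}\frac{\mathbf e_j}{x-j}.\]
The invertible operator $\Phi:=\sum_kN^k\partial^k/k!$ satisfies $\Phi\circ t=(t+N)\circ\Phi$ and $\Phi(b_I)=b_I$. Let $\eta=x^t$, and let $y$ solve $\delta_xy=ty/x+b_I$, with $y_j=0$ for $j\notin I$. A fundamental matrix, and the matrix of an automorphism $(\eta,y)\mapsto(a\eta,y+\eta c)$, are
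\[\begin{pmatrix}\Phi(\eta)&\Phi(y)\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}\Phi(a)&\Phi(c)\\0&1\end{pmatrix}.\]
Here $a$ ranges over the PPV-group of $x^t$, which does not depend on $I$, and $c$ lies in $F^I:=\bigoplus_{j\in I}F\mathbf e_j$.

Every $c\in F^I$ occurs with $a=1$. To see this, apply Theorem~\ref{main}(a) to the system with $N$ replaced by $0$, which has the same PPV-extension. There the character $S=a$ has $\cL_S=0$ and $\mu_S=1$, so the unipotent radical is that of the PV-group. It equals $F^I$, because no nonzero combination of the $1/(x-j)$ has the form $\delta_xf-tf/x$ with $f\in K$. Thus
\[\log R_u(G^I)=\Phi(F^I).\]

For $I=\{1\}$ this is the group of vectors $(c,\partial c,\dots,\partial^{n-2}c/(n-2)!)$ with $c\in F$. By \eqref{char}, any expression \eqref{shape} for it has a nonzero summand $\bP(F)$. If $\bp\neq0$ is the first entry of $\bP$, the last entry is $\partial^{n-2}\bp/(n-2)!$. So the order $n-2$ in Theorem~\ref{main}(b) is attained.

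Now let $n\geq3$, $I=\{1,\dots,r-1\}$ and $I'=\{1,\dots,r\}$. Then $\Phi(F^{I'})=F^r$, while the annihilator of $\Phi(F^I)$ is generated by
\[\sum_{k=0}^{n-2}\frac{(-\partial)^k}{k!}Y_{r-k}.\]
It therefore contains no nonzero element of order less than $n-2$. Hence the prolongations of order $n-3$ of the two systems have the same PV-group. Their $\partial$-transcendence degrees are nevertheless $n-2$ and $n-1$. So $s=n-2$ cannot be lowered in Theorem~\ref{main}(d) or in Corollary~\ref{type}(ii). For $G^I$ and $S=a$ we have $\varepsilon_S\bu=F^r$ and $\mu_S\leq n-1$, so $s=\mu_S-1$ cannot be lowered in Theorem~\ref{main}(a) either.

Finally, let $n=2$ and $I=\{1\}$. Replacing $t$ by $\sqrt2$ in $Q_I$ preserves the PV-group, and lowers the $\partial$-transcendence degree from $1$ to $0$. Thus the value $\max(1,n-2)$ is optimal for every $n\geq2$.

\end{document}
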